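\documentclass[a4paper,11pt]{amsart}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\oo{\mathcal O}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\E{\mathcal E}
\newcommand\V{\mathcal V}
\newcommand\PP{\mathbb P}
\newcommand\Aff{\mathbb A}
\newcommand\FF{\mathbb F}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\ord{\mathrm{ord}}

\title{Brill--Noether general curves over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brill--Noether general curves of genus $g$ are shown to exist over every finite field with at least $g/2$ elements. Over every finite field with at least $k^2/4$ elements, curves whose Brill--Noether loci have the same dimensions as on a general $k$-gonal curve are obtained in every genus $g\geq 2k-1$. Both results follow from a computation of these dimensions, in any characteristic, for all smooth Du Val curves on Halphen surfaces and for their analogues on elliptic ruled surfaces.
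\end{abstract}
\maketitle

\section{Introduction}
The Brill--Noether Theorem (cf.\ \cite{KL,GH}) states that a general curve $C$ of genus $g$ satisfies
\begin{equation}\label{bn}
\dim W^r_d(C)=\rho(g,r,d):=g-(r+1)(g-d+r)
\end{equation}
for all $r\geq 1$ and $d\leq g-1$. Here a negative dimension means that the locus is empty, and the degrees $d\geq g$ are covered by Serre duality. A smooth, projective, geometrically irreducible curve over an arbitrary field is called \emph{Brill--Noether general} if (\ref{bn}) holds over the algebraic closure.

A similar formula governs curves of prescribed gonality. Pflueger (\cite{pflueger}) proved the upper bound, and Jensen and Ranganathan (\cite{JR}) the equality, in the statement that a general complex curve of genus $g$ and gonality $k$ satisfies
\begin{equation}\label{hbn}
\dim W^r_d(C)=\rho_k(g,r,d):=\max_{0\leq \ell\leq r}\{\rho(g,r-\ell,d)-\ell k\}
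\end{equation}
in the same range. Following \cite[Definition 8.1]{FFR}, a $k$-gonal curve satisfying (\ref{hbn}) is called \emph{Hurwitz--Brill--Noether general}.

Neither theorem says over which fields such curves can be found. Answering a question of Harris and Morrison (\cite{HM}), Arbarello, Bruno, Farkas and Sacc\`a (\cite{ABFS}) constructed Brill--Noether general curves of every genus over $\mathbb Q$, as general Du Val curves on a Halphen surface. Farkas and Tarasca (\cite{FT}) obtained pointed versions, using also elliptic ruled surfaces. More recently, Farkas, Feyzbakhsh and Rojas (\cite{FFR}) found Hurwitz--Brill--Noether general curves over number fields. In these works one chooses a general member of a linear system, which requires an infinite field. The Brill--Noether Theorem does hold over $\overline{\FF}_p$ (cf.\ \cite{CDPR,osserman}), so that Brill--Noether general curves of genus $g$ exist over some finite field of each characteristic. We know of no explicit bound for the size of this field in the literature. Our first theorem provides one which is linear in the genus.

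\begin{thm}\label{main}
Let $q$ be a prime power and let
$$3\leq g\leq 2q+2\lfloor 2\sqrt q\rfloor-2.$$
Then there exists a Brill--Noether general curve of genus $g$ over $\FF_q$. In particular, this holds whenever $q\geq g/2$.
\end{thm}

When the gonality is fixed, the field can be chosen independently of the genus.

\begin{thm}\label{gonal}
Let $k\geq 3$ and let $q\geq k^2/4$ be a prime power. For every $g\geq 2k-1$ there exists a Hurwitz--Brill--Noether general curve of genus $g$ and gonality $k$ which is defined over $\FF_q$, together with its pencil of degree $k$.
\end{thm}

The inequality $q\geq k^2/4$ only serves to find an elliptic curve over $\FF_q$ with a rational point of order $k$. The conclusion also holds, for instance, when $k=q\geq 3$, and when $q=2$ and $k\in\{3,5\}$.

Our curves lie on surfaces of the following two types, where $k\geq 2$ is called the \emph{index}.
\begin{itemize}
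\item[(H)] $S$ is the blow-up of $\PP^2$ at nine points of a smooth cubic, whose strict transform $J\in\vert -K_S\vert$ has normal bundle of order exactly $k$.
\item[(R)] $S=\PP(\oo_E\oplus\eta)$, where $E$ is an elliptic curve and $\eta\in\Pic^0(E)$ has order exactly $k$. We denote by $J,J'$ the two disjoint sections given by the summands, so that $-K_S\sim J+J'$.
\end{itemize}
Surfaces of type (H) are Halphen surfaces. Their Du Val curves of genus $g$ are the members of $\vert gJ+E_9\vert$, where $E_9$ is one of the exceptional divisors, and they meet $J$ once. Theorems \ref{main} and \ref{gonal} are deduced from the next result, which makes no generality assumption on the surface or on the curve.

\begin{thm}\label{every}
Let $S$ be a surface of type {\rm (H)} or {\rm (R)} and index $k$ over an algebraically closed field of any characteristic. Every smooth, irreducible curve $C\subset S$ of genus $g\geq 2$ with $C\cdot J=1$ satisfies {\rm (\ref{hbn})}. If $g\leq 2k-2$, then $C$ is Brill--Noether general.
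\end{thm}

For a \emph{general} complex Du Val curve, formula (\ref{hbn}) is proved by degeneration in \cite[Section 8]{FFR}. Over $\mathbb C$, and when the index is large with respect to $g$, it was known that the loci with $\rho<0$ are empty on every smooth Du Val curve (cf.\ \cite{ABFS,arbarello}). General curves on ruled surfaces as in (R), with $\eta$ non-torsion, are treated in \cite{FT}.

The proof uses a variant of Lazarsfeld's bundles (cf.\ \cite{lazarsfeld}). As in the work of Pareschi and Lelli-Chiesa on rational surfaces (cf.\ \cite{pareschi,lelli}), the effectivity of $-K_S$ is used to kill their second self-extension group. We replace the trivial bundle in the evaluation map by a sum of line bundles $\oo_S(a_iJ)$; subobjects of a similar shape occur in the wall-crossing of \cite{FFR} on elliptic $K3$ surfaces. In Section \ref{bundles} we show that the kernel is simple, because all degrees on the generic fibre of the pencil $\vert kJ\vert$ are divisible by $k$. This bounds the ramification of any linear series at the point $C\cap J$.

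Sard's Lemma is not available for a special curve, nor in positive characteristic. In Section \ref{count} we instead obtain the dimension estimates by forcing extra ramification along a divisor in any complete family of line bundles, in the spirit of \cite{EH,FHL}. This can fail if the pencil of degree $k$ factors through an irrational curve; in that case the genus of the intermediate curve improves the bound of Section \ref{bundles} by the required amount. Smooth curves over finite fields are written down in Section \ref{proofs}.

\section{Genus one fibrations and frames}\label{frames}
Until Proposition \ref{smooth} we work over an algebraically closed field $\kappa$, and $S$, $J$, $k$, $C$ are as in Theorem \ref{every}. In case (R) we write $\beta:S\to E$ for the ruling and label the sections so that $\oo_S(J')\simeq\oo_S(J)\otimes\beta^*\eta$.

\begin{lem}\label{fibration}
The divisor $kJ$ is a fibre of a morphism $\pi:S\to\PP^1$ such that $\pi_*\oo_S=\oo_{\PP^1}$.
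\end{lem}
\begin{proof}
In case (R) the divisors $kJ$ and $kJ'$ are disjoint and linearly equivalent. In case (H) the sequences
$$0\to\oo_S((j-1)J)\to\oo_S(jJ)\to\oo_J(jJ)\to0$$
give $H^1(S,\oo_S(jJ))=0$ for $0\leq j<k$, so that a member of $\vert kJ\vert$ is disjoint from $J$. In both cases we get $\pi$. If the finite part of its Stein factorization has degree $e$, then $(k/e)J$ is the pull-back of a point. Hence $\oo_J((k/e)J)$ is trivial and $e=1$.
\end{proof}

Let $t$ be a coordinate on $\PP^1$ with $\pi(J)=\infty$, and set $o:=C\cap J$. The restriction $f:=\pi\vert_C$ has degree $k$ and $f^*\infty=ko$. We regard $\kappa(t)$ as a subfield of $\kappa(C)$.

Let $\Omega$ be a field containing $\kappa$, and let $A$ be a line bundle of degree $d$ on $C_\Omega$. Then
$$R(A):=H^0(C_\Omega\setminus\{o\},A)$$
is a free $\Omega[t]$-module of rank $k$, and $R(A)\otimes\Omega(t)$ is the space of rational sections of $A$. A \emph{frame} of $A$ is a collection $s_1,\ldots,s_m\in R(A)$, with $m\geq1$, which is linearly independent over $\Omega(t)$. Its \emph{span} is the $\Omega(t)$-vector space it generates, and its \emph{weight} is
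\begin{equation}\label{weight}
w:=m(g-d)+\binom m2+\sum_{i=1}^m\ord_o(s_i).
\end{equation}
If the $s_i$ are a basis of a $g^{m-1}_d$ realizing its vanishing sequence at $o$, then $g-w$ is the Brill--Noether number adjusted by the ramification at $o$. We call a frame \emph{reduced} if the integers $\ord_o(s_i)$ are pairwise incongruent modulo $k$.

We need to extend $\ord_o$ to exterior powers. Set $u:=1/t$, fix a local parameter $z$ of $C$ at $o$, and choose a generator $e$ of the completion of $A$ at $o$. This completion is a free $\Omega[[u]]$-module with basis $e_i:=z^ie$, for $0\leq i<k$. Every $\sigma\in\bigwedge^m_{\Omega[t]}R(A)$ thus has an expansion in the monomials
$$u^j\,e_{i_1}\wedge\cdots\wedge e_{i_m},\qquad j\in\mathbb Z,\quad 0\leq i_1<\cdots<i_m<k.$$
We give such a monomial the order $kj+i_1+\cdots+i_m$, and denote by $\ord(\sigma)$ the least order occurring in $\sigma$. For $m=1$ this is $\ord_o$; in this case there is a unique monomial of least order, and its coefficient, the \emph{leading coefficient}, depends on $e$ only through $e\vert_o$. Multiplying expansions, we find
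\begin{equation}\label{wedge}
\ord(s_1\wedge\cdots\wedge s_m)\geq\sum\ord_o(s_i).
\end{equation}
For a reduced frame equality holds. Moreover, exactly one monomial of least order then occurs, and its coefficient is, up to sign, the product of the leading coefficients of the $s_i$.

\begin{lem}\label{reduced}
Let $U$ be an $m$-dimensional $\Omega(t)$-subspace of $R(A)\otimes\Omega(t)$, with $m\geq1$.
\begin{itemize}
\item[(i)] The $\Omega[t]$-module $U\cap R(A)$ has a basis $s_1,\ldots,s_m$ which is a reduced frame.
\item[(ii)] Setting $a_i:=\ord_o(s_i)$, one has
$$\dim_\Omega \big(U\cap H^0(A)\big)=\sum_{a_i\geq0}\big(\lfloor a_i/k\rfloor+1\big).$$
\item[(iii)] Every nonzero $\sigma\in\bigwedge^mR(A)$ lying in $\bigwedge^mU$ satisfies $\ord(\sigma)\leq\sum a_i$. In particular, $s_1,\ldots,s_m$ has maximal weight among the frames spanning $U$.
\end{itemize}
\end{lem}
\begin{proof}
The order at $o$ of a nonzero element of $R(A)$ is at most $d$, so we can choose a basis with $\sum a_i$ maximal. If $a_i-a_j=nk\geq0$ for some $i\neq j$, subtracting a suitable scalar multiple of $t^ns_i$ from $s_j$ would increase its order. This proves (i). For polynomials $h_i\in\Omega[t]$ we then have $\ord_o(\sum h_is_i)=\min_i(a_i-k\deg h_i)$, which gives (ii). Finally, $U\cap R(A)$ is a direct summand of $R(A)$. Hence $\sigma=h\,s_1\wedge\cdots\wedge s_m$ with $h\in\Omega[t]$, and $\ord(\sigma)=\sum a_i-k\deg h$. The last assertion follows from (\ref{wedge}).
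\end{proof}

\section{Weights via vector bundles}\label{bundles}
In this section $\Omega=\kappa$. We fix $A\in\Pic^d(C)$ and a frame $s_1,\ldots,s_m$ of $A$, with span $U$ and weight $w$. We set $a_i:=\ord_o(s_i)$ and assume $a_1\geq\cdots\geq a_m$.

In case (H), put $D_i:=a_iJ$. In case (R), let $o':=C\cap J'$. Adding to each $s_j$ a $\kappa$-linear combination of $s_1,\ldots,s_{j-1}$, we can arrange that the nonnegative integers $b_j:=\ord_{o'}(s_j)$ are pairwise distinct. This preserves the span and the inequalities $\ord_o(s_j)\geq a_j$. We then put $D_i:=a_iJ+b_iJ'$, and note that
\begin{equation}\label{second}
\sum b_i\geq\binom m2.
\end{equation}
In both cases $s_i$ defines a homomorphism $\oo_S(D_i)\to A$. The image of $P:=\bigoplus\oo_S(D_i)$ in $A$ is a line bundle $A'$ on $C$ of degree $d'\leq d$, and we define a vector bundle $F$ of rank $m$ on $S$ by
\begin{equation}\label{lm}
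0\to F\to P\to A'\to0.
\end{equation}

\begin{lem}\label{euler}
One has $\chi(F,F)\geq 2(w-g)$.
\end{lem}
\begin{proof}
Let $\epsilon:=-K_S\cdot C$, so that $C^2=2g-2+\epsilon$. The divisors $D_i$ and $K_S$ are numerically multiples of $J$, and $J^2=0$. Riemann--Roch and Serre duality give
\begin{align*}
\chi(P,P)&=m^2\chi(\oo_S), & \chi(P,A')&=m(d'-g+1)-\sum D_i\cdot C,\\
\chi(A',A')&=-C^2, & \chi(A',P)&=\chi(P,A')-m\epsilon.
\end{align*}
In case (H) we have $\epsilon=\chi(\oo_S)=1$, and (\ref{lm}) yields
$$\chi(F,F)=2\Big(m(g-d')+\binom m2+\sum a_i-g\Big)+1.$$
In case (R) we have $\epsilon=2$ and $\chi(\oo_S)=0$, and we get
$$\chi(F,F)=2\Big(m(g-d')+\sum b_i+\sum a_i-g\Big).$$
We conclude by $d'\leq d$ and (\ref{second}).
\end{proof}

Let $S_\xi$ be the generic fibre of $\pi$. It is a regular, integral, projective curve over $\kappa(t)$, and $H^0(\oo_{S_\xi})=\kappa(t)$ by Lemma \ref{fibration}. Every line bundle on $S_\xi$ extends to $S$, and a fibre of $\pi$ has class $kJ$. Therefore, the degree over $\kappa(t)$ of any vector bundle on $S_\xi$ is divisible by $k$. The restriction of (\ref{lm}) to $S_\xi$ reads
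\begin{equation}\label{generic}
0\to F_\xi\to U\otimes_{\kappa(t)}\oo_{S_\xi}\to A_\xi\to0,
\end{equation}
where $A_\xi$ is the space of rational sections of $A$, supported at the point $\Spec\kappa(C)$. In particular, $\deg F_\xi=-k$ and $H^0(F_\xi)=0$.

\begin{lem}\label{field}
The algebra $\End(F_\xi)$ is a field. Moreover, $\End(F)=\kappa$ and $\mathrm{Ext}^2(F,F)=0$.
\end{lem}
\begin{proof}
A subsheaf $G\subset F_\xi$ of rank $n>0$ embeds in $\oo_{S_\xi}^{\oplus n}$ by a suitable projection. It is not isomorphic to $\oo_{S_\xi}^{\oplus n}$, because $H^0(F_\xi)=0$. Hence $\deg G<0$, that is, $\deg G\leq-k$. If an endomorphism of $F_\xi$ had nonzero kernel and nonzero image, we would get $\deg F_\xi\leq-2k$. Thus $\End(F_\xi)$ is a finite-dimensional division algebra over $\kappa(t)$, and it is commutative by Tsen's Theorem.

The subalgebra $\End(F)$ is a finite-dimensional domain over $\kappa$, hence equals $\kappa$. By Serre duality, $\mathrm{Ext}^2(F,F)^\vee\simeq\Hom(F,F\otimes\omega_S)$. This is the space of endomorphisms of $F$ vanishing along a nonzero anticanonical divisor, and so it is zero.
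\end{proof}

\begin{prop}\label{bound}
Let $L$ be a field with $\kappa(t)\subset L\subset\kappa(C)$ and $L\cdot U=U$. If $\gamma$ is the genus of $L$, then
$$w\leq g-\gamma.$$
In particular, every frame has weight at most $g$.
\end{prop}
\begin{proof}
Set $\E:=F\otimes F^\vee$ and $\B:=\pi_*\E$. Then $\B$ is a locally free sheaf of algebras on $\PP^1$, whose generic stalk is the field $\End(F_\xi)$. So $\Spec\B$ is an integral projective curve. The field $L$ acts on $U$ and on $A_\xi$, and the surjection in (\ref{generic}) is $L$-linear. Hence $L$ embeds in $\End(F_\xi)$, and
$$h^1(\PP^1,\B)\geq\gamma.$$
Since $-K_S$ is effective and supported on fibres, $\B':=\pi_*(\E\otimes\omega_S)$ is a subsheaf of $\B$ with torsion quotient. Therefore $h^1(\PP^1,\B')\geq\gamma$ as well.

The Leray spectral sequence gives inclusions
$$H^1(\PP^1,\B)\subset H^1(S,\E),\qquad H^1(\PP^1,\B')\subset H^1(S,\E\otimes\omega_S).$$
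These two subspaces are orthogonal for the Serre duality pairing, because the cup product between them factors through $H^2(\PP^1,\pi_*\omega_S)=0$. It follows that $h^1(S,\E)\geq2\gamma$. Lemmas \ref{euler} and \ref{field} now give
$$2(w-g)\leq\chi(F,F)\leq1-2\gamma.$$
The last assertion is the case $L=\kappa(t)$.
\end{proof}

\section{Dimension count}\label{count}
We now let the line bundle vary. Given a variety $T$ and a line bundle $\A$ on $C\times T$ with a trivialization along $\{o\}\times T$, we set
$$\V:=(f\times\mathrm{id})_*\A.$$
This is a vector bundle of rank $k$ on $\PP^1\times T$, whose formation commutes with base change. A section $\sigma$ of $\bigwedge^m\V$ over $\Aff^1\times T$ is called \emph{decomposable} if it satisfies the Pl\"ucker relations. For $\tau\in T$, its restriction $\sigma_\tau$ is an element of $\bigwedge^mR(\A_\tau)$. If $\sigma_\tau\neq0$, it determines an $m$-dimensional space $U_\tau$ of rational sections of $\A_\tau$.

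The following lemma explains how intermediate fields arise.

\begin{lem}\label{stabilizer}
Let $T=\Gamma$ be a smooth projective curve, whose image in $\Pic^d(C)$ lies in no translate of an abelian subvariety of dimension less than $n$. Let $\sigma$ be a decomposable section of $\bigwedge^m\V$ over $\Aff^1\times\Gamma$, and let $\tau\in\Gamma$ be a closed point with $\sigma_\tau\neq0$. Then $L\cdot U_\tau=U_\tau$ for some field $\kappa(t)\subset L\subset\kappa(C)$ of genus at least $n$.
\end{lem}
\begin{proof}
Since $\A$ is trivial along $\{o\}\times\Gamma$, it defines a morphism
$$\phi:C\to\Pic^0(\Gamma),\qquad y\mapsto\A\vert_{\{y\}\times\Gamma}.$$
The induced homomorphism between the Jacobians of $C$ and $\Gamma$ is the transpose of the one induced by $\Gamma\to\Pic^d(C)$. Hence $\phi(C)$ generates an abelian variety of dimension at least $n$, and the function field $L'$ of the image of $(f,\phi)$ has genus at least $n$. Let $L$ be the separable closure of $\kappa(t)$ in $L'$. A purely inseparable extension does not change the genus, so $L$ has genus at least $n$. We denote by $f_L:C_L\to\PP^1$ its smooth model.

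Let $x\in\Aff^1$ be a general closed point. Then $f_L$ is \'etale over $x$, and two points of $f^{-1}(x)$ have the same image in $C_L$ if and only if they have the same image under $\phi$. The idempotents of the algebra $f_{L*}\oo_{C_L}\otimes\kappa(x)$ therefore give a decomposition
$$\V_x:=\V\vert_{\{x\}\times\Gamma}=\V_1\oplus\cdots\oplus\V_e,$$
where each $\V_j$ is an iterated extension of a single line bundle of degree zero on $\Gamma$, and these $e$ line bundles are pairwise non-isomorphic. In particular, $\V_x$ is semistable of degree zero.

Since $x$ is general, $\sigma$ does not vanish at $(x,\tau)$. Its restriction to $\{x\}\times\Gamma$ determines a subbundle $\mathcal P\subset\V_x$ of rank $m$ and is a nonzero section of $\det\mathcal P$. Thus $\deg\mathcal P\geq0$, and $\mathcal P$ is a subobject of $\V_x$ in the abelian category of semistable bundles of degree zero. The $\V_j$ have no Jordan--H\"older factor in common, so $\mathcal P$ is the direct sum of its intersections with them.

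Let $N\subset f_*\A_\tau$ be the subbundle with generic stalk $U_\tau$. Its fibre at $x$ is the fibre of $\mathcal P$ at $\tau$, which we have just shown to be stable under $f_{L*}\oo_{C_L}\otimes\kappa(x)$. Hence the multiplication map
$$f_{L*}\oo_{C_L}\otimes N\to (f_*\A_\tau)/N$$
vanishes at a general closed point of $\PP^1$. It is therefore zero.
\end{proof}

\begin{prop}\label{dimension}
Let $T$ be a normal projective variety with a finite morphism to $\Pic^d(C)$, and let $A$ be the corresponding line bundle on $C_\Omega$, where $\Omega=\kappa(T)$. If $A$ has a frame of weight $w$, then
$$\dim T\leq g-w.$$
\end{prop}
\begin{proof}
We use induction on $n:=\dim T$. The case $n=0$ is Proposition \ref{bound}, so let $n>0$. Let $\A$ be the pull-back of a Poincar\'e bundle, trivialized along $\{o\}\times T$. By Lemma \ref{reduced} we may assume that the frame $s_1,\ldots,s_m$ is reduced. We rescale the $s_i$ so that their leading coefficients, computed with the given trivialization, are equal to $1$. Set
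$$\sigma:=s_1\wedge\cdots\wedge s_m,\qquad b:=\sum\ord_o(s_i).$$
Then $\sigma$ is a rational section of $\bigwedge^m\V$ on $\Aff^1\times T$ which is regular on $\Aff^1_\Omega$. Its polar divisors are thus of the form $\Aff^1\times Y$, with $Y\subset T$ a prime divisor.

Let $y$ be a point of $T$, not necessarily closed. Suppose that $h\in\oo_{T,y}$ is a nonzero element such that $h\sigma$ is regular on $\Aff^1\times\Spec\oo_{T,y}$. Choose a generator $e$ of the completion of $\A$ along $\{o\}\times\Spec\oo_{T,y}$ extending the trivialization. The expansion of $h\sigma$ as in Section \ref{frames} has coefficients in $\oo_{T,y}$, and it specializes to the expansion of $(h\sigma)_y$. It contains no monomial of order less than $b$ and exactly one of order $b$, with coefficient $\pm h$. Hence:
\begin{equation}\label{jump}
\begin{array}{ll}
(h\sigma)_y\neq0\ \text{ and }\ \ord\,(h\sigma)_y=b &\quad\text{if }h(y)\neq0,\\[2pt]
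(h\sigma)_y=0\ \text{ or }\ \ord\,(h\sigma)_y>b &\quad\text{if }h(y)=0.
\end{array}
\end{equation}
In either case $(h\sigma)_y$ satisfies the Pl\"ucker relations.

Assume first that $\sigma$ has a pole of order $j>0$ along $\Aff^1\times Y$. Let $y$ be the generic point of $Y$, and let $h$ be the $j$-th power of a uniformizer of $\oo_{T,y}$. Then $(h\sigma)_y$ is nonzero, and it has order at least $b+1$ by (\ref{jump}). By Lemma \ref{reduced}, the line bundle $\A_y$ has a frame of weight at least $w+1$. The inductive hypothesis, applied to the normalization of $Y$, gives $n-1\leq g-w-1$.

Assume now that $\sigma$ has no poles. Since $T$ is normal, $\sigma$ is regular on $\Aff^1\times T$. We apply (\ref{jump}) with $h=1$ and then Lemma \ref{reduced}. We find that, for every closed point $\tau\in T$, the space $U_\tau$ is defined and is spanned by a frame of weight at least $w$.

Let $\Gamma$ be the normalization of an irreducible curve cut out on $T$ by $n-1$ general members of a very ample linear system $\vert H\vert$. Suppose that $\Gamma$ maps into a translate of an abelian subvariety $B\subset\Pic^0(C)$. The pull-back $M$ to $T$ of a very ample line bundle on $\Pic^d(C)/B$ is then globally generated and satisfies $M\cdot H^{n-1}=0$. So all of $T$ maps into that translate, and $\dim B\geq n$. Lemma \ref{stabilizer} thus applies to $\Gamma$. For $\tau\in\Gamma$, it shows that $U_\tau$ is stable under an intermediate field of genus at least $n$, and Proposition \ref{bound} gives $w\leq g-n$.
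\end{proof}

\section{Proof of the main results}\label{proofs}
The lower bound in (\ref{hbn}) holds for any curve with a pencil of degree $k$. We include the reduction to characteristic zero for completeness.

\begin{lem}\label{lower}
Let $X$ be a smooth curve of genus $g\geq 2k-1$ over $\kappa$, with a morphism $X\to\PP^1$ of degree $k\geq2$. If $d\leq g-1$ and $\rho_k(g,r,d)\geq0$, then $\dim W^r_d(X)\geq\rho_k(g,r,d)$.
\end{lem}
\begin{proof}
The inequality is a closed condition in families of smooth curves. In characteristic zero the locus of curves with a $g^1_k$ is irreducible, so the statement follows from the theorem of Jensen and Ranganathan recalled in (\ref{hbn}).

In characteristic $p$ it suffices to lift the morphism to characteristic zero. Take an \'etale chart of $\mathcal M_g$ over the Witt vectors of $\kappa$, and let $\mathcal H$ be the scheme of morphisms of degree $k$ from the fibres of the universal curve to $\PP^1$. By the standard lower bound for schemes of morphisms (\cite[Theorem II.1.7]{kollar}), $\mathcal H$ has dimension at least
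$$(3g-2)+(2k+1-g)=2g+2k-1$$
at our point. In the special fibre, the tangent space at a separable morphism has dimension $2g+2k-2$. An inseparable morphism is a power of Frobenius followed by a separable morphism of smaller degree, so these form families of smaller dimension. Hence our point lies on a component of $\mathcal H$ which is not contained in the special fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Fix $r\geq1$ and $d\leq g-1$. Let $T$ be the normalization of an irreducible component of $W^r_d(C)$, and let $A$ be the line bundle at its generic point. By Lemma \ref{reduced}, the module $R(A)$ has a reduced basis $s_1,\ldots,s_k$. We number it so that the orders satisfy $a_1>\cdots>a_k$, and we have
$$\sum_{a_i\geq0}\big(\lfloor a_i/k\rfloor+1\big)=h^0(A)\geq r+1.$$
Let $m$ be the minimum of $r+1$ and the number of nonnegative $a_i$, and set $\ell:=r+1-m$. Then $0\leq\ell\leq r$ and $\sum_{i\leq m}\lfloor a_i/k\rfloor\geq\ell$. The $a_i$ have distinct residues modulo $k$, so that
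$$a_1+\cdots+a_m\geq \ell k+\binom m2.$$
The frame $s_1,\ldots,s_m$ therefore has weight at least
$$m(g-d+m-1)+\ell k=g-\big(\rho(g,r-\ell,d)-\ell k\big),$$
and Proposition \ref{dimension} gives $\dim T\leq\rho_k(g,r,d)$. For $g\geq2k-1$, formula (\ref{hbn}) now follows from Lemma \ref{lower}.

Let $g\leq2k-2$. We claim that $\rho_k(g,r,d)=\rho(g,r,d)$ whenever $\rho_k(g,r,d)\geq0$. Set $s:=g-d+r\geq r+1$, and suppose that the term of index $\ell\geq1$ in (\ref{hbn}) is nonnegative, that is,
$$(r+1-\ell)(s-\ell)+\ell k\leq g\leq 2k-2.$$
This forces $\ell=1$ and $r(s-1)\leq k-2$. Since $(r-1)(s-2)\geq0$, we get $r+s\leq r(s-1)+2\leq k$, whence
$$\rho(g,r-1,d)-k=\rho(g,r,d)+r+s-k\leq\rho(g,r,d).$$
This proves the claim. By \cite{KL}, in any characteristic one has $\dim W^r_d(C)\geq\rho(g,r,d)$ whenever $\rho(g,r,d)\geq0$. Hence both (\ref{bn}) and (\ref{hbn}) hold.
\end{proof}

It remains to find smooth curves over a finite field $\FF_q$, whose characteristic we denote by $p$.

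\begin{prop}\label{smooth}
Let $E$ be an elliptic curve over $\FF_q$ with a rational point of order $k\geq3$, and let $g\geq3$. If $q=2$, assume that $k$ is odd and $k\leq g$. Then there is a surface of type {\rm (R)} and index $k$ over $\FF_q$ which contains a smooth, geometrically irreducible curve $C$ of genus $g$, defined over $\FF_q$, with $C\cdot J=1$.
\end{prop}
\begin{proof}
Let $x_0$ be the origin of $E$ and $x_1$ the given point. Set $x_i:=ix_1$ and $\eta:=\oo_E(x_1-x_0)$, and let $S=\PP(\oo_E\oplus\eta)$. Choose nonzero sections $\vartheta_i\in H^0(E,\oo_E(x_0)\otimes\eta^i)$ over $\FF_q$. The only zero of $\vartheta_i$ is a simple zero at $x_i$, and $x_i=x_j$ if and only if $k$ divides $i-j$. If $Y$ and $Z$ are equations of $J$ and $J'$, consider the curves
$$C:\quad\sum_{i=0}^gc_i\,\vartheta_i\,Y^iZ^{g-i}=0,\qquad c_i\in\FF_q,\quad c_0c_g\neq0.$$
They belong to the ample linear system $\vert gJ'+\beta^*x_0\vert$, so they are geometrically connected, and by adjunction they have arithmetic genus $g$. They meet each of $J$ and $J'$ transversally in one point. It is thus enough to choose the $c_i$ so that $C$ is smooth away from $J\cup J'$. There, after trivializing the line bundles locally on $E$, the equation becomes
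$$G(x,y)=\sum c_i\,\vartheta_i(x)\,y^i=0,\qquad y\neq0.$$
A prime will denote the derivative in a local coordinate on $E$.

We first try $G=\vartheta_0+\vartheta_1y+c\,\vartheta_gy^g$, with $c\neq0$. Let $u_0,u_1,u_2$ be the values of the three summands at a singular point $(x,y)$. The equations $G=y\,\partial_yG=0$ give
$$u_0=(g-1)u_2,\qquad u_1=-gu_2.$$
As $\vartheta_0$ and $\vartheta_1$ have no common zero, $u_2\neq0$. We distinguish three cases.
\begin{itemize}
\item Let $p\nmid g(g-1)$, and consider the rational function $h:=\vartheta_0^{g-1}\vartheta_g/\vartheta_1^g$ on $E$. The equation $G'=0$ says that $dh/h$ vanishes at $x$. This form is nonzero, since the order of $h$ at $x_1$ is $-g$ or $1-g$. It has at most three poles, all simple, and hence at most three zeros. Since $c\,h(x)=(g-1)^{g-1}/(-g)^g$, at most three values of $c$ give a singular curve.
\item Let $p\mid g$. Then $x=x_1$ and $u_0=-u_2$, and $G'=0$ reads
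$$\vartheta_1'\,y+\vartheta_0\,(\vartheta_0'/\vartheta_0-\vartheta_g'/\vartheta_g)=0\quad\text{at }x_1.$$
As $\vartheta_1'(x_1)\neq0$, this determines $y$, and then $u_0=-u_2$ determines $c$.
\item Let $p\mid g-1$. Then $x=x_0$ and $u_1=-u_2$, and $G'=0$ reads
$$\vartheta_0'+\vartheta_1\,y\,(\vartheta_1'/\vartheta_1-\vartheta_g'/\vartheta_g)=0\quad\text{at }x_0.$$
As $\vartheta_0'(x_0)\neq0$, there is at most one solution $y$, and it determines $c$.
\end{itemize}
A suitable $c\in\FF_q^*$ therefore exists, except possibly when $q=2$, or when $q=3$ and $g\equiv2\pmod 3$. In these remaining cases $p<g$, and we use other equations.

If $p\nmid g$, take
$$G=\vartheta_0+\vartheta_gy^g\ \text{ if }k\nmid g,\qquad G=\vartheta_0+\vartheta_py^p+\vartheta_gy^g\ \text{ if }k\mid g.$$
Then $y\,\partial_yG=g\vartheta_gy^g$, so a singular point lies over $x_g$. But $G(x_g,y)$ equals $\vartheta_0(x_g)$ in the first case and $\vartheta_p(x_0)y^p$ in the second. Neither vanishes, because in the second case $k\nmid p$.

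If $p\mid g$, then $q=2$, the genus is even and $k<g$ is odd. Take
$$G=\vartheta_0+\vartheta_ky^k+\vartheta_gy^g\ \text{ if }k\nmid g,\qquad G=\vartheta_0+\vartheta_2y^2+\vartheta_ky^k+\vartheta_gy^g\ \text{ if }k\mid g.$$
Now $y\,\partial_yG=\vartheta_ky^k$, so a singular point lies over $x_k=x_0$. Again $G(x_0,y)$ is a nonzero monomial in $y$, and $C$ is smooth.
\end{proof}

The elliptic curves are supplied by a theorem of Waterhouse, R\"uck and Voloch (cf.\ \cite{waterhouse,ruck,voloch}): \emph{if $a$ is an integer prime to $p$ with $\vert a\vert\leq2\sqrt q$, there is an elliptic curve $E$ over $\FF_q$ such that $E(\FF_q)$ is cyclic of order $q+1-a$.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\geq3$. One of the integers $-\lfloor2\sqrt q\rfloor$ and $1-\lfloor2\sqrt q\rfloor$ is prime to $p$. Hence some elliptic curve over $\FF_q$ has a rational point of order $k\geq q+\lfloor2\sqrt q\rfloor$. Since $g\leq2k-2$, the curve of Proposition \ref{smooth} is Brill--Noether general by Theorem \ref{every}.

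For $q=2$ we have $3\leq g\leq6$. The elliptic curves $y^2+y=x^3$ and $y^2+y=x^3+x$ have $3$ and $5$ rational points respectively. We argue as before, with $k=3$ for $g=3,4$ and $k=5$ for $g=5,6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gonal}]
Note that $q\geq3$. The interval $[q+1-2\sqrt q,\,q+1+2\sqrt q]$ has length at least $2k$, so it contains two consecutive multiples of $k$. Write them as $q+1-a$ and $q+1-(a-k)$. If $p\nmid k$, one of $a$ and $a-k$ is prime to $p$. If $p\mid k$, then $a\equiv1\pmod p$. In either case some elliptic curve over $\FF_q$ has a rational point of order $k$.

The curve $C$ of Proposition \ref{smooth} satisfies (\ref{hbn}) by Theorem \ref{every}. The pencil spanned by $kJ$ and $kJ'$ gives a morphism $C\to\PP^1$ of degree $k$ over $\FF_q$. Finally, $\rho_k(g,1,k-1)=\max\{2k-4-g,-1\}<0$, so the gonality of $C$ over $\overline{\FF}_q$ is exactly $k$.
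\end{proof}

\begin{rem}
The range in Theorem \ref{main} is essentially the largest that this construction can give. By the Hasse bound, the index of our surfaces over $\FF_q$ is at most $(\sqrt q+1)^2$. For $g>2q+4\sqrt q$, the pencil of degree $k$ on $C$ therefore has negative Brill--Noether number. We do not know whether a fixed finite field carries Brill--Noether general curves of arbitrarily large genus. We also point out that Theorem \ref{every} concerns the dimensions of the loci $W^r_d(C)$ only. It makes no claim about the Petri map, nor about the finer splitting loci of \cite{larson}.
\end{rem}

\end{document}
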